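\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bQ}{\bar{Q}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}
\newcommand{\pto}{\xrightarrow{\;\mathbb{P}\;}}

\title{A Short Proof of the Universality of\\ Power-of-$d$ Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
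\maketitle

\begin{abstract}
We consider $N$ exponential servers, each with its own queue, fed by a Poisson
stream in which every task joins the shortest of $d(N)$ randomly sampled queues.
Mukherjee, Borst, Van Leeuwaarden and Whiting showed that this scheme has the
fluid limit of the Join-the-Shortest-Queue (JSQ) policy if $d(N)\to\infty$, and
its Halfin--Whitt diffusion limit if $d(N)/(\sqrt N\log N)\to\infty$.

We give one short proof of both statements. Up to an error that is read off from
the sampling rule, each partial sum of the occupancy process is a
one-dimensional reflected path. Together, these sums form an approximate fixed
point of a contraction, and so lie close to its exact fixed point. The argument
needs no comparison between policies, no separation of time scales and no
compactness in path space. The limits of the JSQ policy itself are obtained as
a special case.
\end{abstract}

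\section{Introduction}

In this paper we revisit the universality theorem for power-of-$d$ load
balancing, which is the central result of Mukherjee's thesis
\cite[Section~1.4 and Chapter~2]{M18} and is due to Mukherjee, Borst, Van
Leeuwaarden and Whiting~\cite{MBLW18}. Under the JSQ($d$) scheme, a dispatcher
inspects $d$ out of $N$ queues for each task and picks the shortest. The case of
fixed $d$ goes back to Mitzenmacher~\cite{Mi01} and Vvedenskaya \emph{et
al.}~\cite{VDK96}, while $d=N$ gives the Join-the-Shortest-Queue (JSQ) policy.
The theorem says that a small sample already does as well as full information.
On fluid scale it is enough that $d(N)\to\infty$, and on diffusion scale that
$d(N)/(\sqrt N\log N)\to\infty$.

The original proof first treats the JSQ policy. Its fluid limit is derived by an
infinite-dimensional version of the averaging method of Hunt \&
Kurtz~\cite{HK94}, and its diffusion limit is taken from Eschenfeldt \&
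Gamarnik~\cite{EG18}. Both limits are then carried over to JSQ($d(N)$) by
couplings through intermediate schemes.

The work closest to ours is that of Bhamidi, Budhiraja \& Dewaskar~\cite{BBD22},
who found a proof without couplings. They describe the fluid limit by an
infinite chain of Skorokhod problems, in which the regulator of one level is the
input of the next; see also Budhiraja \emph{et al.}~\cite{BFW21}. This shows in
addition that the fluid limit is unique, for any positive load. Their diffusion
limit comes from a separate argument, which centers the process at an
$N$-dependent near fixed point and studies its excursions above a barrier. That
analysis also covers slower growth rates of $d(N)$, which we do not pursue.

We show that a single pathwise inequality gives both limits. The main step is to
count the tasks that occupy one of the first $k$ positions of a queue. In these
coordinates the chain of regulators comes apart: each coordinate is reflected on
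its own, and the coordinates interact only through a linear drift. One weighted
supremum norm then controls the drift, the martingales and the sampling errors
at all levels at once. Banach's fixed-point theorem yields existence of the
limit, its uniqueness, and convergence to it, on either scale. Apart from this
theorem we use only textbook facts: Doob's inequality, the functional limit
theorems for the Poisson process, Skorokhod's representation theorem and, for
the steady state, Foster's criterion.

Several ingredients have precedents. Adding up consecutive coordinates to get a
one-dimensional reflection is classical for tandem fluid queues, as in Kella \&
Whitt~\cite{KW92}. Partial sums of the occupancy process appear in
\cite[Chapter~5]{M18}, where they serve to order two coupled infinite-server
systems, and the count of tasks that miss the $n$ shortest queues comes
from~\cite{MBLW18}. Skorokhod problems with small perturbations are studied in
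far greater generality by Kang \& Williams~\cite{KW07}. Deducing the
convergence of martingale terms from stochastic boundedness follows Pang
\emph{et al.}~\cite{PTW07}. For the JSQ policy, B\"uke \emph{et
al.}~\cite{BMT26} recently used that device, and a contraction in suitably
weighted norms, to shorten the proof of~\cite{EG18}.

Section~\ref{sec:model} describes the model and states the results.
Section~\ref{sec:core} proves convergence on both scales.
Sections~\ref{sec:fluid} and~\ref{sec:diff} rewrite the limits in their usual
form, and give short proofs of the two companion results of~\cite{M18} on the
steady state and on the necessity of the growth condition.
Section~\ref{sec:concl} concludes.

\section{Model description and main results}\label{sec:model}

There are $N$ servers with unit-mean exponential service times, and tasks arrive
according to a Poisson process of rate $\lambda(N)>0$. Under the JSQ($d(N)$)
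scheme, each task is sent to a shortest queue in a uniform sample of $d(N)$
servers, drawn with or without replacement. Sampling all $N$ servers without
replacement gives the JSQ policy. A server holds at most
$b\in\{1,2,\dots\}\cup\{\infty\}$ tasks, and a task sent to a full server is
lost. The initial state contains finitely many tasks and is independent of the
later arrivals, services and samples.

Let $Q_i^N(t)$ be the number of servers with at least $i$ tasks at time $t$, and
let $\QQ^N=(Q^N_i)_i$. Coordinates are indexed by the integers $1\le i\le b$. If
$b<\infty$, coordinate $b+1$ of an occupancy vector is zero. We write
$\|\cdot\|_1$ for the norm of $\ell_1$, and $\ee_1=(1,0,0,\dots)$. The symbols
$O_P(1)$ and $o_P(1)$ stand for real random variables that are bounded in
probability and that tend to zero in probability, respectively.

\subsection{Fluid-limit results}

The fluid-scaled process $\qq^N=\QQ^N/N$ takes values in the closed set
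\[
\cS=\{\qq\in\ell_1:\ 1\ge q_1\ge q_2\ge\dots\ge0\}.
\]
Fix $\lambda\ge0$. For $\qq\in\cS$, let $m=m(\qq)=\min\{i\ge0:q_{i+1}<1\}$. If
$m=0$, put $p_0(\qq)=1$. If $m\ge1$, put
\[
p_{m-1}(\qq)=\min\{(1-q_{m+1})/\lambda,\,1\},\qquad p_m(\qq)=1-p_{m-1}(\qq),
\]
where the minimum is $1$ if $\lambda=0$. All other $p_i(\qq)$ are zero.

\begin{theorem}[Universality of the fluid limit]\label{th:fluid}
Suppose that $\lambda(N)/N\to\lambda<\infty$, that $d(N)\to\infty$, and that
$\|\qq^N(0)-\qq^\infty\|_1\pto0$ for some $\qq^\infty\in\cS$. Then the system
\begin{equation}\label{eq:fluid}
q_i(t)=q_i^\infty+\int_0^t\big(\lambda p_{i-1}(\qq(s))-q_i(s)+q_{i+1}(s)\big)\,\dif s,
\qquad 1\le i\le b,
\end{equation}
has exactly one $\cS$-valued solution, and under the \textup{JSQ($d(N)$)} scheme
\[
\sup_{t\le T}\|\qq^N(t)-\qq(t)\|_1\pto0\qquad\text{for every }T>0.
\]
At every time, the right derivative of $q_i$ equals the integrand
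in~\eqref{eq:fluid}.
\end{theorem}

The limit does not involve $d(N)$, so it is also the limit of the JSQ policy.
In~\cite{M18} the result is stated for $\lambda<1$ and along subsequences. The
uniqueness and the extension to $\lambda\ge1$ are due to~\cite{BBD22}.

For $\lambda<1$ the only equilibrium of~\eqref{eq:fluid} is
$\qq^\star=\lambda\ee_1$. Indeed, summing the equilibrium equations gives
$q_1=\lambda$, and the first equation then gives $q_2=0$.

\begin{proposition}[Convergence of steady states]\label{prop:steady}
Suppose that $\lambda(N)/N\to\lambda<1$ and $d(N)\to\infty$. For large $N$ the
process $\qq^N$ has a unique stationary law. If $\qq^N(\infty)$ has this law,
then $\E\|\qq^N(\infty)-\qq^\star\|_1\to0$.
\end{proposition}

\subsection{Diffusion-limit results}

Let $\bar\QQ^N=(\QQ^N-N\ee_1)/\sqrt N$. On diffusion scale we assume that
\begin{equation}\label{eq:HW}
b\ge2,\qquad \frac{N-\lambda(N)}{\sqrt N}\to\beta\in\mathbb R,\qquad
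\bar\QQ^N(0)\to\bar\QQ(0)\ \text{ in distribution in }\ell_1.
\end{equation}
Let $W$ be a standard Brownian motion independent of $\bar\QQ(0)$, and consider
the system
\begin{equation}\label{eq:diff}
\begin{aligned}
\bQ_1(t)&=\bQ_1(0)+\sqrt2\,W(t)-\beta t+\int_0^t(\bQ_2(s)-\bQ_1(s))\,\dif s-U(t),\\
\bQ_2(t)&=\bQ_2(0)+U(t)+\int_0^t(\bQ_3(s)-\bQ_2(s))\,\dif s,\\
\bQ_i(t)&=\bQ_i(0)+\int_0^t(\bQ_{i+1}(s)-\bQ_i(s))\,\dif s,\qquad 3\le i\le b.
\end{aligned}
\end{equation}
A solution consists of a c\`adl\`ag $\ell_1$-valued process $\bar\QQ$ with
$\bQ_1\le0$, and a nondecreasing c\`adl\`ag process $U$ with $U(0)=0$ and
$\int_0^\infty\ind{\bQ_1(t)<0}\,\dif U(t)=0$.

\begin{theorem}[Universality of the diffusion limit]\label{th:diff}
Assume~\eqref{eq:HW} and $d(N)/(\sqrt N\log N)\to\infty$. Then \eqref{eq:diff}
has a pathwise unique solution, which is continuous, and under the
\textup{JSQ($d(N)$)} scheme $\bar\QQ^N$ converges weakly to $\bar\QQ$ in the
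Skorokhod space $\mathbb D_{\ell_1}[0,\infty)$. If $\bQ_{K+1}(0)=0$ for some
$K\ge2$, then $\bQ_i\equiv0$ for all $i>K$.
\end{theorem}

The statement in~\cite{M18} is the case where $\beta>0$ and the initial queue
lengths are bounded by a constant. It is also shown there that the conclusion
fails if $d(N)/(\sqrt N\log N)\to0$. In fact the growth condition is exact; the
boundary regime is studied in detail in~\cite{BBD22}.

\begin{proposition}[Necessity of the growth condition]\label{prop:nec}
Assume~\eqref{eq:HW}. If $\liminf_N d(N)/(\sqrt N\log N)<\infty$, then
$\bar\QQ^N$ does not converge weakly to the solution of~\eqref{eq:diff}.
\end{proposition}

\subsection{Proof strategy}

The sum $Q_1^N+\dots+Q_k^N$ is at most $kN$. An arrival raises it by one unless
the task is sent to a server that already has $k$ or more tasks. If this happens
while the sum is below $kN-kn$, then more than $n$ servers have a shorter queue
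than the chosen one. Such a mistake has probability at most $e^{-nd(N)/N}$.
Hence the sum is a path reflected at $kN$, up to an error of $kn$ plus the number
of mistakes. After division by $k$ this error is bounded uniformly in $k$, which
suggests the norm to use. The growth conditions on $d(N)$ are needed only to
make the mistakes negligible for $n=\eps N$ and for $n=\eps\sqrt N$.

\section{Reflection and pathwise comparison}\label{sec:core}

Throughout this section we fix a horizon $T>0$.

\subsection{Deterministic estimates}

For a c\`adl\`ag function $f$ on $[0,T]$ and $c\in[0,\infty]$, the reflection of
$f$ at the upper barrier $c$ is
\[
\Gamma_cf(t)=f(t)-\sup_{s\le t}\,(f(s)-c)^+ .
\]
In particular $\Gamma_\infty f=f$. The formula shows that
$|\Gamma_cf(t)-\Gamma_cg(t)|\le2\sup_{s\le t}|f(s)-g(s)|$. The first lemma is
Skorokhod's characterization of $\Gamma_c$, with error terms.

\begin{lemma}[Approximate reflection]\label{lem:refl}
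Let $c<\infty$ and $\delta\ge0$. Let $u$ be nondecreasing and c\`adl\`ag with
$u(0)=0$, and suppose that $x=f-u\le c$. Then, on $[0,T]$,
\[
0\le\Gamma_cf-x\le\delta+\int_0^T\ind{x(s)<c-\delta}\,\dif u(s).
\]
\end{lemma}

\begin{proof}
Fix $t$ and put $v=\sup_{s\le t}(f(s)-c)^+$, so that
$\Gamma_cf(t)-x(t)=u(t)-v$. For $s\le t$ we have $f(s)-c\le u(s)\le u(t)$, and so
$v\le u(t)$. Let $E=\{s\le t:x(s)\ge c-\delta\}$. For $s\in E$, the
$\dif u$-measure of $[0,s]$ is $u(s)=f(s)-x(s)\le v+\delta$. Hence $E$ has measure
at most $v+\delta$, while the measure of $[0,t]\setminus E$ is at most the
integral.
\end{proof}

Let $\BB$ be the Banach space of families $x=(x_k)_{1\le k\le b}$ of c\`adl\`ag
functions on $[0,T]$ with
\[
\|x\|:=\sup_k\,\sup_{t\le T}\ \frac{e^{-16t}\,|x_k(t)|}{k}<\infty .
\]
The exponential factor is the usual Bielecki weight. Put
$(Lx)_k=x_{k+1}-x_k-x_1$, where $x_{b+1}:=x_b$ if $b<\infty$. For barriers
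$c=(c_k)_k$ in $[0,\infty]$ and $x,y\in\BB$, define
\[
F_c(x,y)_k=\Gamma_{c_k}\Big(y_k+\int_0^{\cdot}(Lx)_k(s)\,\dif s\Big).
\]

\begin{lemma}[Contraction]\label{lem:contr}
For each $y\in\BB$ there is a unique $x\in\BB$ with $x=F_c(x,y)$. For all
$\tilde x,\tilde y\in\BB$ it satisfies
\begin{equation}\label{eq:stab}
\|\tilde x-x\|\le2\,\|\tilde x-F_c(\tilde x,\tilde y)\|+4\,\|\tilde y-y\|.
\end{equation}
\end{lemma}

\begin{proof}
We have $|(Lx)_k(s)|\le(2k+2)e^{16s}\|x\|\le4ke^{16s}\|x\|$, and therefore
$\|\int_0^\cdot Lx\|\le\frac14\|x\|$. By the Lipschitz bound for $\Gamma_{c_k}$,
\[
\|F_c(\tilde x,\tilde y)-F_c(x,y)\|\le\tfrac12\|\tilde x-x\|+2\|\tilde y-y\|
\]
for all arguments. Since $F_c(0,0)=0$, the map $F_c(\cdot,y)$ is a contraction of
$\BB$ into itself, and has a unique fixed point. The triangle inequality
gives~\eqref{eq:stab}.
\end{proof}

The fixed point is the limit of the iterates started at $0$. It is therefore a
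measurable, nonanticipating function of $y$ that does not depend on the horizon,
and its coordinates are continuous if those of $y$ are.

\subsection{Convergence on both scales}

Let $A^N$ be the arrival process. We generate departures from an independent
Poisson process $D^N$ of rate $N$: at each of its points a uniformly chosen
server completes a task, if it has one. For a scale $a=a(N)$, put
\[
\XX^N=\frac{\QQ^N-N\ee_1}{a},\qquad x^N_k=\sum_{i\le k}X_i^N,\qquad
w^N=\frac{A^N-D^N}{a},\qquad c_k^N=\frac{(k-1)N}{a}.
\]
Note that $x_k^N\le c_k^N$. The settings of Theorems~\ref{th:fluid}
and~\ref{th:diff} correspond to the choices
\[
\begin{array}{lllll}
\text{(F)}&a=N,&\zz=\qq^\infty-\ee_1,&w(t)=(\lambda-1)t,&c_k=k-1;\\[3pt]
\text{(D)}&a=\sqrt N,&\zz=\bar\QQ(0),&w(t)=\sqrt2\,W(t)-\beta t,&
c_1=0,\ \ c_k=\infty\ \ (k\ge2).
\end{array}
\]
By the functional law of large numbers and the functional central limit theorem
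for Poisson processes, $(\XX^N(0),w^N)$ converges in distribution to $(\zz,w)$ in
both cases. By Skorokhod's representation theorem and the continuity of $w$, we
may assume that almost surely
\begin{equation}\label{eq:input}
\|\XX^N(0)-\zz\|_1\to0\quad\text{and}\quad w^N\to w\ \text{ uniformly on compact sets}.
\end{equation}
The remaining randomness of each system is then drawn from its conditional law.

The candidate limit is given by Lemma~\ref{lem:contr}:
\begin{equation}\label{eq:limit}
y_k=\sum_{i\le k}z_i+w,\qquad x=F_c(x,y),\qquad X_i=x_i-x_{i-1}\quad(x_0:=0).
\end{equation}

Say that a task \emph{bypasses} a server if that server has a strictly shorter
queue than the one to which the task is sent. For real $n\in(0,N]$, let $R_n$ be
the number of tasks arriving in $[0,T]$ that bypass at least $n$ servers. Such a
task bypasses each of the $\lceil n\rceil$ servers with the shortest queues,
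with ties broken by server number. Under the JSQ($d$) scheme none of these
servers can have been sampled, so
\begin{equation}\label{eq:R}
\E R_n\le\lambda(N)\,T\,(1-n/N)^{d}\le\lambda(N)\,T\,e^{-nd/N}.
\end{equation}
Thus $\E R_{\eps a}/a$ is $O(e^{-\eps d(N)})$ in case (F), and
$O(\sqrt N e^{-\eps d(N)/\sqrt N})$ in case (D). Under the growth condition of
the respective theorem, it follows that
\begin{equation}\label{eq:cond}
R_{\eps a}/a\pto0\qquad\text{for every }\eps\in(0,1].
\end{equation}
This is the only property of the scheme that we need.

\begin{proposition}\label{prop:main}
In both cases \textup{(F)} and \textup{(D)}, condition~\eqref{eq:cond} implies
that $\XX$ is almost surely a continuous $\ell_1$-valued path, and that
$\sup_{t\le T}\|\XX^N(t)-\XX(t)\|_1\pto0$.
\end{proposition}

\begin{proof}
We drop the superscript $N$ from unscaled quantities.

\emph{Step 1: the pathwise inequality.}
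Let $V_k$ count the arrivals sent to a server with at least $k$ tasks, including
lost tasks. Let $G_k$ count the points of $D$ at which the chosen server is idle
or has more than $k$ tasks. These are exactly the points of $A$ and $D$ that
leave $Q_1+\dots+Q_k$ unchanged, so
\[
x_k^N=x_k^N(0)+w^N+(G_k-V_k)/a.
\]
The intensity of $G_k$ is $N-Q_1+Q_{k+1}=a\,(Lx^N)_k$. Hence
$M_k^N=G_k/a-\int_0^\cdot(Lx^N)_k$ is a martingale, and
\begin{equation}\label{eq:balance}
x_k^N=y_k^N+\int_0^\cdot(Lx^N)_k(s)\,\dif s-\frac{V_k}{a},
\qquad\text{where}\quad y_k^N=x_k^N(0)+w^N+M_k^N .
\end{equation}
Both $x^N$ and $y^N$ lie in $\BB$, since $a|x_k^N|\le kN$ and
$a|M_k^N|\le D(T)+NT$.

Consider a jump of $V_k$ at which $x_k^N<c_k^N-k\eps$. The jump does not change
$Q_1,\dots,Q_k$, and
\[
kQ_k\le Q_1+\dots+Q_k<k(N-\eps a).
\]
So more than $\eps a$ servers have fewer than $k$ tasks, and the arriving task
bypasses all of them. There are thus at most $R_{\eps a}$ such jumps. Applying
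Lemma~\ref{lem:refl} to~\eqref{eq:balance} with $\delta=k\eps$, we get
\[
\|x^N-F_{c^N}(x^N,y^N)\|\le\eps+R_{\eps a}/a .
\]
Moreover, $x=F_{c^N}(x,y)$ on an event whose probability tends to one. In case
(F) this always holds, since $c^N=c$. In case (D) it holds once
$\sqrt N\ge2e^{16T}\|x\|$, because then $x_k\le k\sqrt N/2\le c_k^N$ for all
$k\ge2$, and these barriers have no effect. On this event \eqref{eq:stab} gives
\begin{equation}\label{eq:key}
\|x^N-x\|\le2\eps+2R_{\eps a}/a+4\|y^N-y\|.
\end{equation}
As $\eps$ is arbitrary, \eqref{eq:input} and~\eqref{eq:cond} yield
$\|x^N-x\|\le4\|M^N\|+o_P(1)$.

\emph{Step 2: the martingales vanish.}
By Doob's inequality, $Q_{k+1}\le Q_2$ and $\sum_kk^{-2}\le2$,
\begin{equation}\label{eq:doob}
\E\|M^N\|^2\le\sum_k\frac{4\,\E[M_k^N(T)^2]}{k^2}
\le\frac8{a^2}\,\E\int_0^T(N-Q_1+Q_2)\,\dif s\le\frac{8NT}{a^2}.
\end{equation}
In case (F) this tends to zero. In case (D) it is bounded, so $\|x^N\|=O_P(1)$ by
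Step~1. The quantity $(N-Q_1+Q_2)/N=(Lx^N)_1/\sqrt N$ therefore tends to zero in
probability, uniformly on $[0,T]$. It lies in $[0,1]$, so bounded convergence
in~\eqref{eq:doob} gives $\E\|M^N\|^2\to0$ again. In both cases
$\|x^N-x\|\pto0$, and each $X_i^N$ converges to $X_i$ in probability, uniformly
on $[0,T]$.

\emph{Step 3: the tails.}
For all large $K$ we have $\sup_{t\le T}Q_K(t)<N/2$ with probability tending to
one. In case (F) this holds for $K>2(\|\qq^\infty\|_1+\lambda T)$, because
$KQ_K\le\|\QQ(0)\|_1+A(T)$. In case (D) it holds for every $K\ge2$, by Step~2. On
this event, each task that raises $\sum_{i>K}Q_i$ bypasses at least
$N/2\ge a/2$ servers. Hence
\[
\sup_{t\le T}\sum_{i>K}X_i^N(t)\le\sum_{i>K}X_i^N(0)+\frac{R_{a/2}}a
=\sum_{i>K}z_i+o_P(1).
\]
The terms are nonnegative. Passing to the limit in finite sums, we obtain almost
surely
\begin{equation}\label{eq:tail}
\sup_{t\le T}\sum_{i>K}|X_i(t)|\le\sum_{i>K}z_i .
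\end{equation}
So $\XX$ is the uniform limit in $\ell_1$ of its truncations, which are
continuous, and
\[
\sup_{t\le T}\|\XX^N(t)-\XX(t)\|_1\le2\sum_{i>K}z_i+o_P(1).
\]
Letting $K\to\infty$ completes the proof.
\end{proof}

\section{Fluid-limit proofs}\label{sec:fluid}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{th:fluid}]
By Proposition~\ref{prop:main} in case (F), $\qq^N$ converges in the stated sense
to the deterministic continuous path $\qq=\ee_1+\XX$. This path lies in $\cS$,
since $\cS$ is closed. It remains to show that it is the only solution
of~\eqref{eq:fluid}.

For every $\qq\in\cS$ and $1\le k\le b$,
\[
\lambda\sum_{i=0}^{k-1}p_i(\qq)=\lambda-(\lambda-q_1+q_{k+1})^+\,\ind{q_k=1}.
\]
Indeed, both sides equal $0$ if $k<m(\qq)$, equal $\min\{\lambda,1-q_{k+1}\}$ if
$k=m(\qq)$, and equal $\lambda$ if $k>m(\qq)$. For an $\cS$-valued path, put
$x_k=q_1+\dots+q_k-1$ and $f_k=y_k+\int_0^\cdot(Lx)_k$. Then
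$f_k'=\lambda-q_1+q_{k+1}$, and $q_k=1$ if and only if $x_k=c_k$. Adding the first
$k$ equations, we see that \eqref{eq:fluid} is equivalent to
\begin{equation}\label{eq:summed}
x_k(t)=f_k(t)-\int_0^tf_k'(s)^+\,\ind{x_k(s)=c_k}\,\dif s,\qquad 1\le k\le b.
\end{equation}
By Lemma~\ref{lem:refl} with $\delta=0$, \eqref{eq:summed} implies $x=F_c(x,y)$.
Since $|x_k|\le k$, we have $x\in\BB$, and Lemma~\ref{lem:contr} gives
uniqueness.

Conversely, for the limit path $f_k$ is continuously differentiable and
$x_k=\Gamma_{c_k}f_k$. The function $u_k=f_k-x_k$ is then Lipschitz, and by the
definition of $\Gamma_{c_k}$,
\[
u_k(t+h)-u_k(t)=\sup_{t\le s\le t+h}\big(f_k(s)-f_k(t)+x_k(t)-c_k\big)^+ .
\]
Its right derivative at every $t$ is therefore $f_k'(t)^+\ind{x_k(t)=c_k}$. This
proves~\eqref{eq:summed}, as well as the claim about right derivatives.
\end{proof}

\subsection{Convergence of steady states}

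We use a direct drift argument, in the spirit of Liu \& Ying~\cite{LY20}. It
does not rely on the fluid limit or its global stability.

\begin{proof}[Proof of Proposition~\ref{prop:steady}]
Write $d=d(N)$ and $\rho=\lambda(N)/N$, and take $N$ so large that $\rho<1$. In
state $\qq$, a task is sent to a server with at least $k$ tasks with probability
at most $q_k^d\le q_k$, where $q_0=1$. The drift of $\sum_iiQ_i$ is thus at most
$\lambda(N)-(1-\rho)\|\QQ\|_1$. The chain is irreducible with bounded jump rates,
so by Foster's criterion it has a unique stationary law. Let $\qq$ have this law.

The sum $\sum_{i>k}Q_i$ jumps up by one at rate at most $N\rho q_k^d$, and down
by one at rate $Nq_{k+1}$. In stationarity each level is crossed at the same rate
in both directions. Summing over the levels gives
\begin{equation}\label{eq:flow}
\E q_{k+1}\le\rho\,\E[q_k^d]\le\rho\,\E q_k,\qquad 0\le k<b.
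\end{equation}
Next let $g=(\rho-q_1)^+$. The coordinate $q_1$ moves up by $1/N$ at rate at
least $N\rho(1-q_1^d)$ and down by $1/N$ at rate at most $Nq_1$, and its total
jump rate is at most $2N$. As a function of $q_1$, the bounded quantity $g^2/2$
has the $1$-Lipschitz derivative $-g$. Its mean drift is zero, so
\[
0\le\E\big[-g\,(\rho-\rho q_1^d-q_1)\big]+\frac1N\le-\E[g^2]+\rho^d+\frac1N,
\]
where we used that $q_1<\rho$ when $g>0$. Hence $\E g\to0$. Since
$\E q_1\le\rho$ by~\eqref{eq:flow}, we get $\E|q_1-\rho|\le2\,\E g\to0$. As
$\rho\to\lambda<1$, it follows that $\E[q_1^d]\to0$. Finally, \eqref{eq:flow}
gives $\sum_{k\ge2}\E q_k\le\E[q_1^d]/(1-\rho)\to0$.
\end{proof}

\section{Diffusion-limit proofs}\label{sec:diff}

\begin{proof}[Proof of Theorem~\ref{th:diff}]
By Proposition~\ref{prop:main} in case (D), $\bar\QQ^N$ converges weakly to the
continuous process $\bar\QQ=\XX$. In terms of $x_k=\bQ_1+\dots+\bQ_k$, the
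equations~\eqref{eq:diff} read
\[
x_1=y_1+\int_0^\cdot(Lx)_1(s)\,\dif s-U,\qquad
x_k=y_k+\int_0^\cdot(Lx)_k(s)\,\dif s\quad(k\ge2).
\]
The fixed point~\eqref{eq:limit} satisfies them, with $U$ the running supremum in
the definition of $\Gamma_0$. By continuity, this $U$ is locally constant
wherever $x_1<0$. Conversely, the partial sums of any solution lie in $\BB$, and
satisfy $x=F_c(x,y)$ by Lemma~\ref{lem:refl} with $\delta=0$. So the solution is
unique by Lemma~\ref{lem:contr}. The last assertion of the theorem follows
from~\eqref{eq:tail}, since $z_2\ge z_3\ge\dots\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
As in~\cite{M18}, we show that too many tasks would join busy servers. Suppose
that $\bar\QQ^N$ converges weakly to $\bar\QQ$, and pass to a subsequence along
which $d\le C\sqrt N\log N$. Put $\eps=1/(8C)$, and let $\tau^N$ be the amount of
time in $[0,1]$ during which $\bQ_1^N>-\eps$. At such times, with either method
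of sampling, a task is sent to a busy server with probability at least
\[
\Big(1-\frac{\eps\sqrt N}{N-d}\Big)^{d}\ge N^{-1/4}\qquad\text{for large }N.
\]
So the compensator of $V_1$ at time $1$ is at least $\lambda(N)N^{-1/4}\tau^N$.
It differs from $V_1(1)$ by a variable with second moment at most $\lambda(N)$,
and $V_1(1)/\sqrt N=O_P(1)$ by \eqref{eq:balance}, \eqref{eq:doob} and the
assumed convergence. Hence $\tau^N\pto0$.

Since $\int_0^1(\bQ_1^N+\eps)^+\,\dif t\le\eps\tau^N$, the limit satisfies
$\bQ_1\le-\eps$ on $[0,1]$ almost surely. Then $U(1)=0$. As $\bQ_2\ge0$, the first
equation in~\eqref{eq:diff} gives
$\bQ_1(0)+\sqrt2\,W(1)-\beta\le\bQ_1(1)<0$ almost surely. This is impossible,
because $W(1)$ is Gaussian and independent of $\bQ_1(0)$.
\end{proof}

\begin{remark}[Load balancing on graphs]
The proofs of Theorems~\ref{th:fluid} and~\ref{th:diff} apply to any rule that
chooses a server from the current queue lengths and fresh randomness, provided
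that \eqref{eq:cond} holds. For example, place the servers on a graph, and let
each task appear at a uniform vertex and join a shortest queue in its closed
neighborhood. Suppose that for each $\eps>0$ the closed neighborhood of every
set of at least $\eps a$ vertices misses only $o(a)$ vertices, uniformly over
such sets. A task counted by $R_{\eps a}$ must appear outside the closed
neighborhood of the $\lceil\eps a\rceil$ shortest queues, so $\E R_{\eps a}=o(a)$.
This recovers the criteria for $N$-optimality and $\sqrt N$-optimality of graph
sequences in \cite[Chapter~8]{M18} and~\cite{MBL18}.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have derived the fluid and diffusion universality of the JSQ($d(N)$) scheme
from the single inequality~\eqref{eq:key}. The assignment rule enters this
inequality only through the number of tasks that bypass many servers, and for
JSQ($d(N)$) that number is bounded in one line by~\eqref{eq:R}. The constants
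grow exponentially with the horizon, so the method does not address the steady
state on diffusion scale. It would be interesting to know whether a version
of~\eqref{eq:key} holds uniformly in time.

\end{document}
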